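\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\PP}{{\sf P}}
\newcommand{\EE}{{\sf E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ev}{\mathcal{E}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE The distribution of the maximum number of extensions in the random graph}

\vspace{0.5cm}

Abstract
\end{center}

Let $M_n$ be the maximum number of extensions of a tuple of vertices of $G(n,p)$ to a fixed rooted graph. We find the limit distributions of $M_n$ for every rooted graph and all $p$, apart from polylogarithmic factors at the two ends of the natural range. Each limit is a normal variable, the maximum of an explicit Poisson cascade, or the sum of the two, and we determine when it is Gumbel. As a consequence, we get the sharp threshold for the concentration of extension counts in this range and disprove a conjecture of \v{S}ileikis and Warnke.

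\vspace{0.3cm}

{\bf Keywords:} binomial random graph, extension counts, extreme values, Poisson cascade

\section{Introduction}
\label{Intro}

Ivchenko~\cite{Ivchenko} and Bollob\'{a}s~\cite{Bollobas} showed that the maximum degree of the binomial random graph $G(n,p)$, after centering and scaling, has the Gumbel limit distribution $e^{-e^{-y}}$. Rodionov and Zhukovskii~\cite{RZ} obtained the same limit for the maximum number of common neighbors of $k$ vertices. Isaev, Rodionov, Zhang and Zhukovskii~\cite{IRZZ} obtained it for the maximum number of cliques of a given size through a vertex.

Each of these statistics is a maximum of {\it extension counts}. Let $H$ be a graph with $e_H\geq1$ edges and an independent set $R=[k]$ of {\it roots}. For a tuple $\x$ of $k$ distinct vertices of $G(n,p)$, let $X(\x)$ be the number of injective homomorphisms from $H$ to $G(n,p)$ that send every root $i$ to $x_i$. Set
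$$
\mu=\EE X(\x),\qquad M_n=\max_{\x}X(\x).
$$
We view a set $F\subseteq E(H)$ as a graph without isolated vertices. It has $e(F)$ edges, $v(F)$ non-root vertices and the set of roots $R(F)$. Let
$$
\Phi=\min_{F\neq\varnothing}n^{v(F)}p^{e(F)}.
$$
If $\Phi\to0$, then a typical tuple has no extensions. Spencer~\cite{Spencer} proved that all the counts are asymptotically equal when $\Phi$ grows fast enough. His results were refined by \v{S}ileikis and Warnke~\cite{SW}.

Limit laws for a wider class of rooted graphs were anticipated in~\cite{RZ}. Vakhrushev and Zhukovskii~\cite{VZ} asked the general question: given a rooted graph, does $M_n$ have a non-degenerate limit distribution, and which one? They answered it for constant $p$ when the edges at the roots form a vertex-disjoint union of complete bipartite graphs, and found that the limit need not be Gumbel. Ara\'ujo, Griffiths, \v{S}ileikis and Warnke~\cite{AGSW} treated trees with one root. In all these limit theorems, $M_n$ is governed by the largest degrees or the largest common neighborhoods. This is no longer so for general $H$.

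We answer the question for every rooted graph and for all $p=p(n)$ such that
\begin{equation}
(1-p)\Phi\geq(\ln n)^{8e_H+20}.
\label{cond}
\end{equation}
With $d_H=\max_F e(F)/v(F)$, this holds once both $np^{d_H}$ and $n(1-p)$ exceed a suitable power of $\ln n$. The limit is read off from $H$ in three steps.\\

{\it Pieces.} A non-empty $F\subseteq E(H)$ is a {\it piece} if the graph $F-R$ is connected. Two pieces are equivalent if some isomorphism between them fixes every root. Let $c(F)$ be the number of pieces equivalent to $F$, and let ${\rm aut}(F)$ be the number of automorphisms of $F$ that fix its roots. The {\it weight} of the class of $F$ is
$$
w(F)=c(F)^2u(F),\qquad\text{where }\ u(F)=\frac{{\rm aut}(F)}{n^{v(F)}}\left(\frac{1-p}{p}\right)^{e(F)}.
$$
Let $\F$ contain one piece from each class with $R(F)\neq\varnothing$. Let $w_1$ be the total weight of these classes, and let $w_0$ be the total weight of the classes without roots. We call $p(n)$ {\it regular} if the limits
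$$
\alpha(F)=\lim\frac{w(F)}{w_1},\qquad\gamma(F)=\lim\sqrt{\frac{2w(F)\ln n}{w_1}},\qquad\gamma_0=\lim\sqrt{\frac{2w_0\ln n}{w_1}}
$$
exist in $[0,\infty]$ for all $F\in\F$. If no root has a neighbor, then $w_1=0$. In this case we call every sequence regular, put $\gamma_0=\infty$ and skip the next two steps.\\

{\it Blocks.} For $S\subseteq R$, let $\alpha(S)$ be the sum of $\alpha(F)$ over $F\in\F$ with $R(F)\subseteq S$. Starting from $A_0=\varnothing$, let $A_j$ be the largest set $S\supsetneq A_{j-1}$ that maximizes
$$
\frac{\alpha(S)-\alpha(A_{j-1})}{|S\setminus A_{j-1}|}.
$$
It is unique since $\alpha(S)$ is supermodular. The maximum value is the {\it load} $\lambda_i$ of every root $i\in A_j\setminus A_{j-1}$. Loads strictly decrease with $j$. Let $R^+$ be the set of roots with positive load.

A piece $F\in\F$ with $R(F)\subseteq R^+$ is {\it strong} if $\gamma(F)=\infty$, and {\it weak} otherwise. The {\it tip} of a strong piece consists of its roots of the smallest load. The tips form a hypergraph on $R^+$, whose connected components are the {\it blocks}. For a block $B$, let $\lambda_B$ be the common load of its roots, and let $\F_B$ be the set of strong pieces with tips in $B$. Another block $B'$ is a {\it parent} of $B$ if it contains a root of a piece from $\F_B$; then $\lambda_{B'}>\lambda_B$. A block without parents is a {\it source}.\\

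{\it The cascade.} If roots carry distinct labels $x_i$, then $F[\x]$ denotes the isomorphism class of $F$ with its roots labeled and its other vertices unlabeled. For a block $B$, consider the formal sum
$$
Q_B(\x)=\sum_{F\in\F_B}c(F)F[\x].
$$
The labels of the roots from $B$ are its {\it own labels}, and the other labels occurring in it are its {\it anchors}. A {\it site} is such a sum, taken up to a positive factor, together with the set of its own labels. Two sites have the same {\it type} if they differ by a renaming of own labels.

Start without labels and perform $k$ rounds. In each round, treat every type that has not been treated yet and whose anchors were all created in earlier rounds. To treat a type, take an independent Poisson process on $\mathbb{R}$ with intensity $e^{-y}dy$. For each of its points, create a site of this type with new own labels, and call the point the {\it value} of the site.

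A labeling $\x$ of $R^+$ by distinct labels is {\it admissible} if, for every block $B$, the site $Q_B(\x)$ has been created. Denote its value by $\zeta_B(\x)$. Take independent standard normal variables $g_\Gamma$, indexed by the classes $\Gamma=F[\x]$, and set
\begin{equation}
\Xi=\sup_{\x\text{ admissible}}\left(\sum_B\sqrt{\lambda_B}\,\zeta_B(\x)+\sum_{F\text{ weak}}\gamma(F)g_{F[\x]}\right).
\label{Xi}
\end{equation}

Two more constants appear in the centering. Let $s_B$ be the number of permutations of the own labels that preserve $Q_B(\x)$. Take independent centered normal variables with variances $\alpha(F)$, $F\in\F_B$, and let $N_S$ be the sum of those whose pieces have tips in $S$. A non-empty $S\subseteq B$ is {\it tight} if ${\rm Var}N_S=\lambda_B|S|$. Put
$$
\rho_B=\PP(N_S\leq0\text{ for all tight }S\subsetneq B\mid N_B=0).
$$

\begin{theorem}
Let $H$ be any rooted graph, and let $p$ be a regular sequence satisfying~(\ref{cond}). Let $N$ be a standard normal variable independent of $\Xi$. Then there are sequences
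$$
a_n=(1+o(1))\sqrt{2w_1\ln n}\sum_{i\in R}\sqrt{\lambda_i},\qquad\sigma_n=\sqrt{\frac{w_1}{2\ln n}}
$$
(both equal to $0$ if $w_1=0$) with the following properties.
\begin{enumerate}
\item In distribution,
$$
\frac{M_n-\mu(1+a_n)}{\mu\sigma_n}\to\Xi+\gamma_0N\ \text{ if }\gamma_0<\infty,\qquad
\frac{M_n-\mu(1+a_n)}{\mu\sqrt{w_0}}\to N\ \text{ if }\gamma_0=\infty.
$$
\item The limit is finite and non-degenerate. It belongs to the Gumbel family if and only if $\gamma_0=0$ and there is exactly one source.
\item If $p=cn^{-\kappa}\in(0,1)$ with constants $c>0$ and $0\leq\kappa<1/d_H$, then all $\rho_B$ are positive and, with $w_B=\sum_{F\in\F_B}w(F)$, one can take
$$
a_n=\sum_B\sqrt{2|B|w_B\ln n}\left(1-\frac{\ln[s_B/\rho_B]}{2|B|\ln n}-\frac{\ln[4\pi|B|\ln n]}{4|B|\ln n}\right).
$$
\end{enumerate}
\label{main}
\end{theorem}

{\it Remark.} The sequences in part 3, in particular the constant ones, are regular. Every sequence has a regular subsequence, and the proof applies along subsequences. So Theorem~\ref{main} lists all limit laws that arise under~(\ref{cond}). For general $p$, the sequence $a_n$ is defined in~(\ref{a_n}).\\

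For common neighbors and constant $p$, there is one block, $w_B=(p^{-k}-1)/n$, $s_B=k!$ and $\rho_B=1$. This gives the normalization of~\cite{RZ}.

In general, the kind of the limit changes even with a constant $p$. Let $H$ have the roots $1,2,3$, a common neighbor of $1$ and $3$, a common neighbor of $2$ and $3$, and two leaves at each of the roots $1,2$. With $r=(1-p)/p$, the five weights are proportional to $9,9,4,r,r$. For $p\leq2/7$ there is one block, and the limit is Gumbel. For $p>2/7$ there are two sources, and $\Xi$ is proportional to
$$
\sup_{i<j}\left(3\zeta_i+3\zeta_j+\sqrt{4+2r}\,\eta_{ij}\right).
$$
Here $\zeta_i$ are the points of a Poisson process with intensity $e^{-y}dy$, and $\eta_{ij}$ are independent standard Gumbel variables.\\

Our second motivation is the concentration of extension counts. \v{S}ileikis and Warnke~\cite[Problem 1]{SW} asked for the correct conditions under which
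\begin{equation}
\max_{\x}|X(\x)-\mu|<\varepsilon\mu
\label{conc}
\end{equation}
holds asymptotically almost surely (a.a.s.). For general rooted graphs, their conditions differ by a factor of $n^{\Omega(1)}$. We solve this problem in the range~(\ref{cond}), including the constant factor.

\begin{corollary}
Fix $\delta>0$. Under the conditions of Theorem~\ref{main}, the probability of~(\ref{conc}) tends to $1$ if $\varepsilon\geq(1+\delta)a_n$ and $\varepsilon\gg\sqrt{w_0}$. It tends to $0$ if $\varepsilon\leq(1-\delta)a_n$ or $\varepsilon\ll\sqrt{w_0}$.
\label{cor}
\end{corollary}

In the same range, Theorem~\ref{main} answers~\cite[Problem 2]{SW}: $M_n-\mu$ obeys a law of large numbers exactly when $w_0=o(w_1\ln n)$.

Recall that $H$ is {\it strictly balanced} if the ratio of edges to non-root vertices is larger for $H$ than for its proper subgraphs, and {\it grounded} if some root has a neighbor. For such $H$, with $\mu\to\infty$ and $1-p=\Omega(1)$, it was conjectured in~\cite[Section 1.3]{SW} that~(\ref{conc}) fails a.a.s.\ whenever $\varepsilon^2\Phi\leq c\ln n$, for a suitable $c>0$. This is false. Let $K$ be $K_7$ without one edge, and join a new vertex to a single root and to two vertices of $K$. The resulting graph is grounded. Its ratio is $23/8$, while proper subgraphs have ratios at most $20/7$. For $p=n^{-0.32}$, the minimum $\Phi=n^{0.6}$ is attained at $K$, and $n^{v(F)}p^{e(F)}\geq n^{0.64}$ for all pieces containing the root. Hence $w_0=\Theta(1/\Phi)$ and $a_n=o(\sqrt{w_0})$. So $M_n$ is asymptotically normal, and~(\ref{conc}) holds a.a.s.\ as soon as $\varepsilon^2\Phi\to\infty$.\\

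We prove Theorem~\ref{main} and Corollary~\ref{cor} in Section~\ref{Proof}. Section~\ref{Further} describes what remains open.

\section{Proof of Theorem~\ref{main}}
\label{Proof}

In Section~\ref{Gauss}, we replace the counts by a Gaussian field with one summand for each piece. This field resembles the nonhierarchical random energy model of Bolthausen and Kistler~\cite{BK1,BK2}. The chain $A_j$ and the constants $\rho_B$ come from their work. Under irreducibility assumptions, they proved that the extremes of their model converge to a Ruelle cascade~\cite{Ruelle}.

Their theorem does not apply here, for three reasons. Our field may be reducible. Its variances depend on $n$ in an arbitrary way. Finally, all roots take labels from the same set, so that one variable serves several roots. (The field with two symmetric roots was recently studied in~\cite{HJPQ}.)

As in~\cite{RZ}, we discard tuples that have a subtuple with an atypically large value. However, we do not estimate the second moment of the number of remaining tuples. In Section~\ref{Prime}, we get the Poisson limit for a block by translating the Gaussian measure and by induction on the size of the block. The blocks are put together in Sections~\ref{Cascade} and~\ref{Final}.

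\subsection{Notations and the Gaussian approximation}
\label{Gauss}

Write $L=\ln n$, $q=1-p$ and $w=w_0+w_1$. Let the variables $g_\Gamma$ have labels in $\mathbb{N}$ and be independent of $N$. Set
$$
G(\x)=\sqrt{w_0}\,N+\sum_{F\in\F}\sqrt{w(F)}\,g_{F[\x]},\qquad f_{\x}=\frac{X(\x)-\mu}{\mu\sqrt w},\qquad f^*_{\x}=\frac{G(\x)}{\sqrt w}.
$$
Note that $w=\Theta(q/\Phi)$. The upper bound is clear. If $p\leq1/2$, the lower bound holds because $\Phi\geq1$ is attained at a piece. If $p>1/2$, it holds because $\Phi$ is attained at a single edge, up to a constant factor.

\begin{lemma}
Assume~(\ref{cond}). If $\phi=\phi_n\in C^3(\mathbb{R})$ and $\|\phi^{(j)}\|_\infty=O(L^j)$ for $0\leq j\leq3$, then
$$
\EE\phi(\max_\x f_\x)-\EE\phi(\max_\x f^*_\x)\to0.
$$
The same is true for the maxima of the absolute values.
\label{universality}
\end{lemma}

We follow the interpolation scheme of Chernozhukov, Chetverikov and Kato~\cite{CCK}; see also Koike~\cite{Koike} for homogeneous sums.\\

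{\it Proof. Covariances.} Let $\xi_e$ be the edge indicators of $G(n,p)$, and let $\chi_A=\prod_{e\in A}(\xi_e-p)/\sqrt{pq}$. These functions are orthonormal. We have $X(\x)/\mu-1=\sum_{F\neq\varnothing}T_F(\x)$, where $T_F(\x)$ is the average of $(q/p)^{e(F)/2}\chi_{\varphi(F)}$ over all injections $\varphi$ extending $\x$. Counting the pairs of injections with the same image, we get
$$
\EE T_F(\x)T_{F'}(\x')=\sqrt{u(F)u(F')}\left(I(F[\x]=F'[\x'])+O(n^{-1/2})\right).
$$
Indeed, if the label sets of $F[\x]$ and $F'[\x']$ coincide, then such a pair defines an isomorphism preserving labels. Otherwise, the common image has at most $(v(F)+v(F')-1)/2$ vertices outside these sets. If $F$ is not a piece, then $u(F)=O(w^2)$. Therefore,
\begin{equation}
\EE f_\x f_{\x'}-\EE f^*_\x f^*_{\x'}=O(n^{-1/2}+\sqrt w)=O(L^{-10}).
\label{cov}
\end{equation}

{\it Derivatives.} For a multilinear polynomial $f$ of $\xi=(\xi_e)$, let $D_ef=\partial f/\partial\xi_e$ and $\tilde D_ef=\int_0^1(D_ef)(r\xi+(1-r)p)\,dr$. For $e\in A$, we have $\sqrt{pq}\,D_e\chi_A=\chi_{A\setminus e}$ and $\sqrt{pq}\,\tilde D_e\chi_A=\chi_{A\setminus e}/|A|$. Hence, if $\EE f=0$, then for every function $h$ of $\xi$,
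\begin{equation}
\EE fh=pq\sum_e\EE\,\tilde D_ef\,D_eh.
\label{parts}
\end{equation}
Put $\Sigma_{\x\x'}=pq\sum_e\tilde D_ef_\x\,D_ef_{\x'}$, so that $\EE\Sigma_{\x\x'}=\EE f_\x f_{\x'}=O(1)$. We claim that, with probability $1-n^{-\omega(1)}$, for all $e,\x,\x'$,
\begin{equation}
D_ef_\x=O(L^{-10}),\qquad\Sigma_{\x\x'}-\EE f^*_\x f^*_{\x'}=O(L^{-10}).
\label{good}
\end{equation}

We use the inequality of Kim and Vu~\cite{KimVu} in the following form. Let $Z$ be a multilinear polynomial of $\xi$ with non-negative coefficients and of degree at most a constant $d$. Let $E'$ be an upper bound for the expectations of its partial derivatives of all positive orders. Then $|Z-\EE Z|=O(L^{2d}\sqrt{E'\max(E',\EE Z)})$ with probability $1-n^{-\omega(1)}$.

Let $K$ run over the images $\varphi(E(H))$ of the injections extending $\x$, with multiplicity, and let $K'$ do the same for $\x'$. For a set $A$ of pairs of bounded size, classifying $\varphi$ by $F=\varphi^{-1}(A)$ gives
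\begin{equation}
\sum_{K:\,K\cap A\neq\varnothing}p^{|K\setminus A|}=O(\mu/\Phi).
\label{basic}
\end{equation}
So $D_eX(\x)$ and all its derivatives have expectations $O(\mu/\Phi)$. The Kim--Vu inequality gives $D_ef_\x=O(L^{2e_H}/\sqrt{q\Phi})$, which is the first bound in~(\ref{good}).

Next, reduce $\Sigma_{\x\x'}$ by $\xi_e^2=\xi_e$. It becomes $pq/(\mu^2w)$ times a sum, over $K$, $K'$ and $e\in K\cap K'$, of averages of products. A product has one factor for each pair from $(K\cup K')\setminus e$. This factor is an affine function with non-negative coefficients, slope at most $1$ and mean at most $p$. So the expected derivative of $\Sigma_{\x\x'}$ in the variables from $A\neq\varnothing$ is at most
$$
\frac{e_Hq}{\mu^2w}\sum_{K\cap K'\neq\varnothing,\ A\subseteq K\cup K'}p^{|(K\cup K')\setminus A|}=O\left(\frac{q}{w\Phi^2}\right)=O\left(\frac1\Phi\right).
$$
Here we may assume by symmetry that $K$ meets $A$, and apply~(\ref{basic}) first to $K'$, with the set $K\cup A$, and then to $K$. Thus $\Sigma_{\x\x'}$ is within $O(L^{4e_H}/\sqrt\Phi)$ of its mean. Together with~(\ref{cov}), this proves~(\ref{good}).

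{\it Interpolation.} Index the tuples by $i,j,l$. For the absolute values, add the variables $-f_\x$ and $-f^*_\x$ to the lists. Let $\Psi(z)=\phi(L^{-3}\ln\sum_ie^{L^3z_i})$. Then $\Psi(z)=\phi(\max z_i)+O(1/L)$. With $\pi_i=e^{L^3z_i}/\sum_je^{L^3z_j}$, differentiation gives $\sum_{i,j}|\partial_{ij}\Psi|=O(L^6)$ and
$$
|\partial_{ijl}\Psi|\leq\Upsilon_{ijl}:=CL^9\pi_i(\pi_j+\delta_{ij})(\pi_l+\delta_{il}+\delta_{jl}).
$$
The sum of all $\Upsilon_{ijl}$ is $O(L^9)$. Each of them changes by a bounded factor when the coordinates of $z$ change by at most $L^{-3}$.

Let $z_t=\sqrt tf+\sqrt{1-t}f^*$, with $f$ and $f^*$ independent. On the event~(\ref{good}), Taylor's formula yields
$$
D_e[\partial_i\Psi(z_t)]=\sqrt t\sum_j\left(\partial_{ij}\Psi(z_t)+O(L^{-10})\sum_l\Upsilon_{ijl}(z_t)\right)D_ef_j.
$$
Outside this event the left-hand side is at most $\sqrt t\,n^{O(1)}$ in absolute value, and all other quantities are $n^{O(1)}$. The signs of $\tilde D_ef_i$ and $D_ef_j$ do not depend on $e$, so $pq\sum_e|\tilde D_ef_iD_ef_j|=|\Sigma_{ij}|$. Now~(\ref{parts}) and Gaussian integration by parts give
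$$
\frac{d}{dt}\EE\Psi(z_t)=\frac12\sum_{i,j}\EE\left[\partial_{ij}\Psi(z_t)\left(\Sigma_{ij}-\EE f^*_if^*_j\right)\right]+O(1/L)=O(1/L).
$$
It remains to integrate over $t\in(0,1)$. $\Box$\\

If $w_1=0$, then $G(\x)=\sqrt{w_0}N$, and Lemma~\ref{universality} proves both Theorem~\ref{main} and Corollary~\ref{cor}. From now on, $w_1>0$.

\subsection{Maxima of Gaussian fields}

Put $\nu_F=w(F)/\sigma_n^2=(2\alpha(F)+o(1))L$. A {\it field} is specified by a set $B\subseteq R$ of {\it free} roots, a family $\mathcal{G}\subseteq\F$ of pieces each having a free root, and fixed distinct labels (anchors) for the other roots of these pieces. It is the random function
$$
Y(\y)=\sum_{F\in\mathcal{G}}\sqrt{\nu_F}\,g_{F[\y]}.
$$
Here $\y$ labels $B$ by distinct elements of a {\it ground set} $V$, which has size $\Theta(n)$ and contains no anchors. We omit the anchors from the notation. Let $\nu(Y)=\sum_{F\in\mathcal{G}}\nu_F\leq2L$ be the variance of $Y(\y)$. Let $m(Y)$ be $\EE\max Y$ for $|V|=n$.

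For $S\subseteq B$, write $Y=Y_S+Y^S$, where $Y_S$ collects the pieces with $R(F)\cap B\subseteq S$. Then $Y_S$ is a field with free roots $S$. Once $S$ is labeled, $Y^S$ is a field with free roots $B\setminus S$.

\begin{lemma}
Every field has the following properties.

{\rm(a)} For some constants $c,C>0$, we have $\PP(|\max Y-m(Y)|>t)\leq Ce^{-ct\sqrt{L/\nu(Y)}}$ for all $t>0$.

{\rm(b)} $m(Y)\leq\sqrt{2|B|\nu(Y)L}$. If $0\leq\theta=O(1)$ and $\theta^2\nu(Y_S)\leq2|S|L$ for all $S\subseteq B$, then $m(Y)\geq\theta\nu(Y)-O(\ln L)$.
\label{fields}
\end{lemma}

{\it Proof.} Part (a) is a superconcentration argument, cf.~\cite{Chatterjee,Tanguy}. Talagrand's inequality~\cite[Theorem 5.1]{Chatterjee} states that an absolutely continuous function $h$ of independent standard normal variables satisfies
$$
{\rm Var}\,h\leq C\sum_\Gamma\frac{\|\partial_\Gamma h\|_2^2}{1+\ln(\|\partial_\Gamma h\|_2/\|\partial_\Gamma h\|_1)}.
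$$
Let $M=\max Y$. Almost surely, $|\nabla M|^2=\nu(Y)$, and $\nabla M$ has at most $|\F|$ non-zero coordinates. Every $\Gamma$ used by $Y$ has at least $|V|$ images under permutations of $V$. So $\PP(\partial_\Gamma M\neq0)=O(1/n)$. For $h=e^{tM/2}$, the Cauchy--Schwarz inequality then gives $\|\partial_\Gamma h\|_1=O(n^{-1/2})\|\partial_\Gamma h\|_2$. Hence $\psi(t)=\EE e^{t(M-\EE M)}$ satisfies
$$
\psi(t)-\psi(t/2)^2\leq Kt^2\psi(t)/4,\qquad K=O(\nu(Y)/L).
$$
By iteration, $\psi(\pm K^{-1/2})\leq\prod_{j\geq0}(1-4^{-j-1})^{-2^j}<2$. This proves (a) with $\EE M$ in place of $m(Y)$. By symmetry, the maxima over two nested ground sets coincide with probability $\Omega(1)$. So their means differ by $O(\sqrt K)$, and (a) follows.

The upper bound in (b) is the usual bound for the maximum of at most $n^{|B|}$ normal variables. For the lower bound, split $V$ into $|B|$ almost equal parts and label each free root from a separate part. Count the tuples with $g_{F[\y]}\geq\theta\sqrt{\nu_F}$ for all $F\in\mathcal{G}$. Two tuples that agree exactly on $S$ share exactly the variables of $Y_S$. So the probability that both are counted exceeds the product of the probabilities by a factor of at most $L^{O(1)}e^{\theta^2\nu(Y_S)/2}\leq L^{O(1)}n^{|S|}$. Such pairs form an $O(n^{-|S|})$ fraction of all pairs. By the second moment method, $\PP(M\geq\theta\nu(Y))\geq L^{-O(1)}$. Now apply (a). $\Box$

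\subsection{The Janson-type inequality}

The following variant of the Chen--Stein bound~\cite{AGG} plays the role of~\cite[Lemma 1]{RZ}. It requires no monotonicity.

\begin{lemma}
Let $I_U$ be indicator variables indexed by the non-empty sets $U\subseteq V$ of size at most $k$. Assume that $\EE I_U$ depends only on $|U|$, and that $I_U$ is independent of $(I_{U'}:U'\cap U=\varnothing)$. Let $Z=\sum I_U$, $\Lambda=\EE Z$ and
$$
\Delta=\sum_U\PP(I_U=1,\text{ and }I_{U'}=1\text{ for some }U'\neq U\text{ that meets }U).
$$
Then $e^{-\Lambda}-k^2\Lambda^2/|V|\leq\PP(Z=0)\leq e^{-\Lambda}+\Delta$.
\label{Janson}
\end{lemma}

{\it Proof.} For $t\in[0,1]$, let $\psi(t)=\EE t^Z$, so that $\psi'(t)=\sum_U\EE I_Ut^{Z-1}$. Let $Z_U$ be the sum of $I_{U'}$ over the sets disjoint from $U$. Then
$$
0\leq\sum_U\EE I_Ut^{Z_U}-\psi'(t)\leq\Delta,\qquad0\leq\EE t^{Z_U}-\psi(t)\leq\EE(Z-Z_U)\leq\frac{k^2\Lambda}{|V|}.
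$$
By independence, $-\Delta\leq\psi'-\Lambda\psi\leq k^2\Lambda^2/|V|$. Finally, $e^{-\Lambda}-\psi(0)=\int_0^1e^{-\Lambda t}(\psi'-\Lambda\psi)\,dt$. $\Box$

\subsection{Extremes of prime fields}
\label{Prime}

A field is {\it prime} with load $\lambda>0$ if
\begin{itemize}
\item $\nu_F\to\infty$ for all its pieces;
\item the sets $R(F)\cap B$ form a connected hypergraph on $B$;
\item $\lim\nu(Y_S)/(2L)\leq\lambda|S|$ for all $S\subseteq B$, with equality for $S=B$.
\end{itemize}
By Lemma~\ref{fields}(b), $m(Y)\sim2\sqrt\lambda|B|L$. Define $a(Y)$ by $\PP(\max Y\leq a(Y))=1/e$ for $|V|=n$. Then $a(Y)=m(Y)+O(1)$. By symmetry, removing $O(1)$ labels from $V$ changes $\max Y$ with probability $O(1/n)$.

Every tuple $\y$ defines a site $\sum_{F\in\mathcal{G}}c(F)F[\y]$ as in Section~\ref{Intro}, and the sites of one field are of one type. We call the set of own labels of a site its {\it own set}. The {\it value} of the site is
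$$
\zeta(\y)=(Y(\y)-a(Y))\sqrt{2|B|L/\nu(Y)}.
$$
The number $\sqrt{\nu_F}/c(F)=\sqrt{u(F)}/\sigma_n$ is determined by the class $F[\y]$. So proportional formal sums give proportional fields, and the value depends only on the site.

We say that a prime field {\it has gaps} if
\begin{equation}
m(Y)-m(Y_S)-m(Y^S)\to\infty\quad\text{for all }\varnothing\neq S\subsetneq B.
\label{gap}
\end{equation}
Lemma~\ref{gaps} below shows that this is always so. For a field with gaps, choose any {\it barriers} $b_S$ such that
\begin{equation}
b_S-m(Y_S)\to\infty,\qquad m(Y)-m(Y^S)-b_S\to\infty.
\label{barrier}
\end{equation}
For $U\subseteq V$, let $\beta(U)$ be the maximum of $Y_S(\y')-b_S$ over $\varnothing\neq S\subsetneq B$ and over labelings $\y'$ of $S$ by elements of $U$. The empty maximum is $-\infty$. For a site, $\beta$ means $\beta(U)$ for its own set $U$. By Lemma~\ref{fields}(a),
\begin{equation}
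\beta(V)\to-\infty\quad\text{in probability}.
\label{beta}
\end{equation}
Let $\Lambda(y,z)$ be the expected number of sites of $Y$ with $\zeta>y$ and $\beta\leq z$.

\begin{lemma}
Consider a fixed number of prime fields with gaps, of different types, with a common ground set $V$ of size $n-O(1)$. Fix $T>0$.

{\rm(i)} On $(-T,\infty]$, the point processes of the values of their sites converge to independent Poisson processes with intensity $e^{-y}dy$.

{\rm(ii)} A.a.s.\ the sites with values above $-T$ have pairwise disjoint own sets.

{\rm(iii)} For each field, $\Lambda(y,z)\to e^{-y}$ for fixed $y,z$. Moreover, uniformly on $\mathbb{R}^2$,
$$
\Lambda(y,z)\leq\exp[-y+o(1)(1+|y|+|z|)].
$$
\label{Poisson}
\end{lemma}

{\it Proof.} In this proof, $\beta$ is the maximum of the functions $\beta$ of all the fields. For (iii), we apply the argument to a single field. Let $Y$ be one of the fields, with $s$ free roots. Let $\mathcal{A}_U$ be generated by the variables $g_\Gamma$ that have no labels in $V\setminus U$.

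{\it Step 1: isolation.} Fix $z$, and let $|U|\leq k$. Condition on $\mathcal{A}_U$ and assume that $\beta(U)\leq z$. Suppose that $\zeta(\y)>-T$ and that $\y$ has labels both inside and outside $U$. Let $S$ be the set of roots labeled from $U$. Then
$$
Y^S(\y)\geq m(Y)-b_S-O(1)=m(Y^S)+\omega(1).
$$
There are $O(1)$ ways to label $S$ from $U$, and the field $Y^S$ on $V\setminus U$ is independent of $\mathcal{A}_U$. By Lemma~\ref{fields}(a), the conditional probability that such a tuple exists is $o(1)$, uniformly.

Now consider any events $\Ev_\y\subseteq\{\zeta(\y)>0,\ \beta\leq z\}$ with $\Ev_\y\in\mathcal{A}_U$, where $U$ is the own set of $\y$. Given $\Ev_\y$, with probability $1/e+o(1)$ no site of $Y$ with another own set has a positive value. This can happen for at most $k!$ tuples at once. So, for large $n$,
\begin{equation}
\sum_\y\PP(\Ev_\y)\leq3k!\,\PP\left(\bigcup_\y\Ev_\y\right).
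\label{transfer}
\end{equation}
In particular, $\Lambda(0,z)\leq3k!$. By~(\ref{beta}) and~(\ref{transfer}), $\Lambda(0,z)-\Lambda(0,0)\to0$ for every fixed $z$.

{\it Step 2: the first moment.} Fix $\y$ and a real $\delta$. Let $\tau_\delta$ be the translation of $(g_\Gamma)$ along the coefficient vector of $Y(\y)$ that adds $\delta$ to $\zeta(\y)$. It has length $|\delta|/\sqrt{2sL}$, so it changes all fields by $O(|\delta|)$. Since $a(Y)/\sqrt{\nu(Y)}\sim\sqrt{2sL}$, it multiplies the Gaussian density by $e^{-\delta+o(1)}$ as long as $\zeta(\y)=o(L)$. Also, $\PP(\zeta(\y)>\epsilon_nL)=o(n^{-s})$ if $\epsilon_n\to0$ slowly enough. Thus, for fixed $y$ and every event $\Ev\subseteq\{\zeta(\y)>y\}$,
\begin{equation}
\PP(\tau_\delta\Ev)=(e^{-\delta}+o(1))\PP(\Ev)+o(n^{-s}).
\label{shift}
\end{equation}
The event $\{\zeta>y,\beta\leq z\}$ lies between the two events $\tau_y\{\zeta>0,\beta\leq z\pm C|y|\}$. Hence, for fixed $y,z$,
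\begin{equation}
\Lambda(y,z)=\Lambda(0,0)e^{-y}+o(1).
\label{first}
\end{equation}

{\it Step 3: overlaps.} Consider the sites of $Y$ with $\zeta>-T$ and $\beta\leq0$ whose own set $U$ meets the own set $U'$ of another site, of any of the fields, with value $\zeta'>-T$. We show that their expected number is $o(1)$. With~(\ref{beta}), this gives (ii).

For $U'\not\subseteq U$, the claim follows from Step 1 and~(\ref{first}). Consequently, for every $T$, a.a.s.\ no two sites with values above $-T$ have different intersecting own sets.

For $U'\subsetneq U$, apply $\tau_T$ to the event in question. On its image, $\zeta>0$, $\beta\leq CT$ and $\zeta'>-CT$. So the claim follows from~(\ref{transfer}),~(\ref{shift}) and the previous paragraph.

Let $U'=U$, and let the second site be given by $Y'(\y')$. By~(\ref{first}) for $Y'$, it suffices to prove that, for each fixed $T'$, the event $\Ev=\{\zeta>-T,\ \beta\leq0,\ |\zeta'|\leq T'\}$ has probability $o(n^{-s})$. The integer coefficient vectors of the two formal sums are not proportional. So there is a vector $(t_\Gamma)$, independent of $n$ and supported on the classes in these sums, whose scalar products with them are $0$ and $1$. Let $\mathbf{t}$ have the coordinates $t_\Gamma c(F)/\sqrt{\nu_F}$, where $\Gamma$ is a labeling of $F$. Since $\nu_F\to\infty$, we have $|\mathbf{t}|\to0$. The translation by $\mathbf{t}$ preserves $Y(\y)$, adds $1$ to $Y'(\y')$ and changes all fields by $O(1)$.

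For a large constant $D$, the events $\Ev+jD\mathbf{t}$, $|j|\leq J$, are disjoint. They lie in $\{\zeta>-T,\beta\leq CJ\}$. By~(\ref{first}), the latter event has probability at most $C'n^{-s}$ for large $n$, where $C'$ does not depend on $J$. On the other hand, the Gaussian measure satisfies $\PP(\Ev+\mathbf{v})+\PP(\Ev-\mathbf{v})\geq2e^{-|\mathbf{v}|^2/2}\PP(\Ev)$ for all $\mathbf{v}$. So $\limsup n^s\PP(\Ev)\leq C'/J$ for every $J$, as required.

{\it Step 4: the Poisson limit.} For the $j$-th field, take a finite union of intervals $J_j\subseteq(-T,\infty)$. Let $I_U=1$ if $\beta(U)\leq0$ and, for some $j$, $U$ is the own set of a site of the $j$-th field with value in $J_j$. By~(\ref{first}) and Step 3, Lemma~\ref{Janson} applies with
$$
\Lambda=\sum_j\Lambda_j(0,0)\int_{J_j}e^{-y}dy+o(1),\qquad\Delta=o(1).
$$
Take $J_j=(0,\infty)$ for one $j$, and the other sets empty. Then~(\ref{beta}) and the definition of $a(Y)$ give $\Lambda_j(0,0)\to1$. So, for the sites with $\beta\leq0$, the means and the void probabilities of all finite unions of intervals converge to those of the Poisson processes. By Kallenberg's criterion~\cite[Proposition 3.22]{Resnick}, this implies convergence in distribution. In view of~(\ref{beta}), we get (i).

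The first part of (iii) is now~(\ref{first}). The conditions $\zeta>y$, $\beta\leq z$ define a convex set of triples $(g,y,z)$. Marginals of log-concave functions are log-concave~\cite{Prekopa}, so $h(y,z)=y+\ln\Lambda(y,z)$ is concave. It tends to $0$ pointwise, and therefore uniformly on the unit ball. If $|h|\leq\epsilon$ on this ball, then concavity gives $h(y,z)\leq2\epsilon(1+|y|+|z|)$ everywhere. $\Box$

\begin{lemma}
Every prime field has gaps.
\label{gaps}
\end{lemma}

{\it Proof.} We use induction on $|B|$. For $|B|=1$, there is nothing to prove. Let $\varnothing\neq S\subsetneq B$. If $\lim\nu(Y_S)/(2L)<\lambda|S|$, then the strict Cauchy--Schwarz inequality gives
\begin{equation}
\sqrt{2|S|\nu(Y_S)L}+\sqrt{2|B\setminus S|\nu(Y^S)L}\leq m(Y)-\Omega(L),
\label{slack}
\end{equation}
and~(\ref{gap}) follows from Lemma~\ref{fields}(b).

Otherwise, both $Y_S$ and $Y^S$ satisfy the first and the third condition in the definition of a prime field. Split them according to the connected components of their hypergraphs. We get prime fields $Y^{(1)},\ldots,Y^{(r)}$ with load $\lambda$ and with sum $Y$. They have gaps by induction, and $m(Y_S)+m(Y^S)\leq\sum m(Y^{(i)})$. List the components of $Y_S$ first. Some piece of $Y$ meets both $S$ and $B\setminus S$. So we may assume that a free root of the last component $Y'$ of $Y_S$ provides an anchor of the first component $Y''$ of $Y^S$.

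Take a ground set made of $r$ parts of size $n$. Label the components one after another, the $i$-th one from the $i$-th part. The variables inspected at each step are independent of the earlier ones. For a component other than $Y'$ and $Y''$, choose a maximizing tuple. It contributes $m(Y^{(i)})$, up to a term bounded in probability.

For $Y'$, keep one tuple from each of its $J$ highest sites. A.a.s.\ these tuples are disjoint, so they give $J$ versions of $Y''$ of different types. By Lemma~\ref{Poisson}, the best joint contribution of $Y'$ and $Y''$, minus $a(Y')+a(Y'')$, converges in distribution to
$$
\sqrt\lambda\max_{j\leq J}(\zeta_j+\eta_j).
$$
Here $\zeta_1>\zeta_2>\ldots$ are the Poisson points, and $\eta_j$ are independent standard Gumbel variables. Almost surely $\zeta_j+\ln j\to0$, and $\sum_j\PP(\eta_j>\ln j+K)=\infty$ for every $K$. By the Borel--Cantelli lemma, the displayed maximum tends to infinity with $J$. So $\max Y-\sum m(Y^{(i)})\to\infty$ in probability, and Lemma~\ref{fields}(a) gives~(\ref{gap}). $\Box$

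\subsection{Convergence to the cascade}
\label{Cascade}

Let $Y_B$ be the field with the pieces $\F_B$ whose free roots form the block $B$. It is prime with load $\lambda_B$. Indeed, let $B\subseteq A_j\setminus A_{j-1}$. For $S\subseteq A_j\setminus A_{j-1}$, the sum of $\alpha(F)$ over the pieces with tips in $S$ equals $\alpha(A_{j-1}\cup S)-\alpha(A_{j-1})\leq\lambda_B|S|$. Equality holds for $S=A_j\setminus A_{j-1}$, and hence for each block in this set. We take the barriers $b_S=(m(Y_S)+m(Y)-m(Y^S))/2$. Then the condition $\beta\leq0$ depends only on the site.

Let $\x$ label $R^+$ by elements of $[n]$. Let $Y_{\rm w}(\x)$ be the sum of $\sqrt{\nu_F}g_{F[\x]}$ over the weak pieces. Weak and strong pieces never share a variable, since $F[\x]$ determines $u(F)$. The pieces with a root outside $R^+$ form a field $Y_0$ with free roots $R\setminus R^+$ and ground set $[n]\setminus\x$ (possibly $Y_0=0$). These roots have load $0$, so $\nu(Y_0)=o(L)$ and $m(Y_0)=o(L)$. Set
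\begin{equation}
a_n=\sigma_n\left(\sum_Ba(Y_B)+m(Y_0)\right).
\label{a_n}
\end{equation}
This sequence has the asymptotics stated in Theorem~\ref{main}. Let $\zeta_B(\x)$ be the value of the site of $Y_B(\x)$, and put
$$
\mathcal{R}(\x)=Y_{\rm w}(\x)+\max Y_0-m(Y_0),
$$
$$
\hat Y(\x)=\sum_B(Y_B(\x)-a(Y_B))+\mathcal{R}(\x)=\sum_B\left(\sqrt{\lambda_B}+o(1)\right)\zeta_B(\x)+\mathcal{R}(\x).
$$
Then
\begin{equation}
\max G=\sqrt{w_0}\,N+a_n+\sigma_n\max\hat Y.
\label{maxG}
\end{equation}
Let $\Xi_T$ be the supremum~(\ref{Xi}) restricted to the labelings with all $\zeta_B(\x)>-T$. It equals $-\infty$ if there are none. It is determined by the variables $g_\Gamma$ and the {\it truncated cascade}, in which sites are created only for the points above $-T$. The truncated cascade is almost surely finite.

\begin{lemma}
For fixed $T>0$, the maximum of $\hat Y(\x)$ over the labelings with all $\zeta_B(\x)>-T$ converges in distribution to $\Xi_T$. The same holds if $\mathcal{R}$ is replaced by $Y_{\rm w}$.
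\label{truncated}
\end{lemma}

{\it Proof.} We consider the sites of the blocks with labels in $[n]$. A site is {\it high} if $\zeta>-T$, and {\it good} if, in addition, $\beta\leq0$. A {\it history} is a sequence of sites with disjoint own sets in which the anchors of every site are own labels of earlier sites. A history is high or good if all its sites are. The pairs $(\zeta,\beta)$ of different sites of a history depend on disjoint sets of variables. So, by Lemma~\ref{Poisson}(iii), the expected number of good histories of a fixed length is $O(1)$.

Fix a history with the label set $W$. The sites with anchors in $W$ and own labels outside $W$ are independent of it, and they belong to $O(1)$ types. By Lemma~\ref{Poisson}(ii),~(\ref{beta}) and the union bound, for each fixed $\ell$, a.a.s.\ the following holds.
\begin{quote}
$(*)$ For every good history of length at most $\ell$ with the label set $W$, the high sites with anchors in $W$ and own labels outside $W$ are good and have pairwise disjoint own sets.
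\end{quote}

Let us search for sites in $k$ rounds. In each round, let $W$ be the set of labels found in the earlier rounds. For every untreated type with anchors in $W$, collect all its high sites with own labels outside $W$. By induction on the round, $(*)$ shows that a.a.s.\ the collected sites form a good history, whose length is bounded in probability.

We compare this history with the truncated cascade. In both models, order the sites of each type uniformly at random. Name each label by the type and the number of its site and by its position in the site. To define positions, represent each type by one field and each site by its lexicographically first tuple. An outcome is then specified by the numbers $n_\tau$ of sites of the treated types $\tau$ and by their values.

Fix these numbers, and fix intervals $J_{\tau,j}\subseteq(-T,\infty)$ for the values. If the search returns a given good history, then no high site of a treated type has all its own labels outside this history. The latter event is independent of the pairs $(\zeta,\beta)$ of the history. Summing over histories and using Lemma~\ref{Poisson}(i),(iii), we see that the outcome has probability at most
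$$
\prod_\tau\left(\frac{e^{-e^T}}{n_\tau!}\prod_{j=1}^{n_\tau}\int_{J_{\tau,j}}e^{-y}dy\right)+o(1).
$$
The product is the probability of the same outcome for the truncated cascade. Up to an arbitrarily small probability, the complement of such an event is a finite disjoint union of events of the same form. So these upper bounds are asymptotically exact, and the result of the search converges in distribution to the truncated cascade.

Next, a.a.s.\ every high history $Q_1,\ldots,Q_j$ with $j\leq k$ is collected within $j$ rounds. Assume this for $Q_1,\ldots,Q_{j-1}$. Then the type of $Q_j$ is treated within $j$ rounds. If $Q_j$ is not collected, then its own set meets that of a collected site. Let $Q'$ be the first such site. The sites collected before $Q'$, together with $Q_1,\ldots,Q_{j-1}$, form a good history. Both $Q'$ and $Q_j$ have anchors inside and own labels outside its label set. This contradicts $(*)$.

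The sites of a labeling $\x$, listed by decreasing load, form a history. So, a.a.s., the labelings with all $\zeta_B(\x)>-T$ are exactly those whose sites are all collected. The variables of the weak pieces are independent of the search, and $\sqrt{\nu_F}\to\gamma(F)$. This proves the lemma with $Y_{\rm w}$ in place of $\mathcal{R}$.

Finally, for fixed $\x$, the variable $\max Y_0-m(Y_0)$ is independent of the variables with all labels in $\x$. It tends to $0$ in probability by Lemma~\ref{fields}(a). By the union bound over good histories, it does so uniformly over the labelings in question. $\Box$

\subsection{Final steps}
\label{Final}

\subsubsection{The limit law}

Call a family $\I$ of blocks {\it closed} if it contains all parents of its members. For a labeling $\x$ of the roots of a closed family and a constant $\epsilon\in(0,1]$, let
$$
\Pi_\I(\x)=\exp\sum_{B\in\I}\left(\zeta_B(\x)-\epsilon|\zeta_B(\x)|\right).
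$$
Call $\x$ {\it tame} if the site of every $B\in\I$ has $\beta\leq C_0\sum|\zeta_{B'}(\x)|$. Here the sum is over the ancestors $B'$ of $B$ (parents, their parents, and so on), and $C_0$ is a large constant. Let $t_B$ be integers. By Lemma~\ref{Poisson}(iii) and the independence within a history, the expected number of tame labelings with $\zeta_B\in(t_B,t_B+1]$ for all $B\in\I$ is $O(\exp[-\sum t_B+o(1)\sum|t_B|])$. Summing over all $(t_B)$, we get
\begin{equation}
\EE\sum_{\x\text{ tame}}\Pi_\I(\x)=O(1).
\label{tame}
\end{equation}

A.a.s.\ all labelings are tame. Indeed, let $\I$ be the family of ancestors of $B$, and condition on the variables inside a tame labeling $\x$ of $\I$. By Lemma~\ref{fields}(a) and~(\ref{barrier}), the probability that some extension of $\x$ to $B$ is not tame is at most $o(1)\exp[-cC_0\sum_{B'\in\I}|\zeta_{B'}|]$. This is $o(1)\Pi_\I(\x)$ if $cC_0\geq2$, and~(\ref{tame}) applies.

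Let $\ell=\max\sqrt{\lambda_B}\leq1$. Let $d$ be the smallest distance between distinct numbers among $0$ and all $\sqrt{\lambda_B}$. Fix $\eta\in(0,d/4)$ and put $\epsilon=\eta/4$. For a labeling $\x$ of $R^+$, let
$$
c_B=\sqrt{\lambda_B}+\eta\,{\rm sign}\,\zeta_B(\x),\qquad\I_r=\{B:c_B>r\}.
$$
Every $\I_r$ is closed, and $\I_r$ contains all blocks when $r<\eta$. Since $\int_0^\infty\ln\Pi_{\I_r}dr=\sum_Bc_B(\zeta_B-\epsilon|\zeta_B|)$ and $c_B\leq2$, for large $n$ we have
\begin{equation}
\hat Y(\x)+\frac\eta3\sum_B|\zeta_B(\x)|\leq\mathcal{R}(\x)+\int_0^\infty\ln\Pi_{\I_r}(\x)\,dr.
\label{layers}
\end{equation}

Let $\mathcal{K}(K)$ be the event that, for all labelings, $\Pi_\I\leq e^K$ for every non-empty closed $\I$, and $\Pi_\I e^{\mathcal{R}/\eta}\leq e^K$ for the family $\I$ of all blocks. The variable $\mathcal{R}(\x)$ is independent of the pairs $(\zeta,\beta)$ of the sites of $\x$, and $\EE e^{\mathcal{R}(\x)/\eta}=O(1)$ by Lemma~\ref{fields}(a). So~(\ref{tame}) and Markov's inequality show that the expected number of tame labelings violating these inequalities is at most $C_\eta e^{-K}$. Hence $\PP(\mathcal{K}(K))\geq1-C_\eta e^{-K}-o(1)$.

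For $K\geq0$, on $\mathcal{K}(K)$ the right-hand side of~(\ref{layers}) is at most $K(\ell+\eta)$. Since $\Xi_T\uparrow\Xi$, Lemma~\ref{truncated} gives
\begin{equation}
\PP(\Xi>K(\ell+\eta))\leq C_\eta e^{-K}.
\label{upper}
\end{equation}
Admissible labelings exist, as they can be chosen block by block. So $\Xi$ is finite. Moreover, on $\mathcal{K}(K)$ every labeling with some $\zeta_B\leq-T$ has $\hat Y\leq2K-\eta T/3$. Letting $n$, then $T$, then $K$ tend to infinity, we conclude from Lemma~\ref{truncated} that $\max\hat Y\to\Xi$ in distribution.

By~(\ref{maxG}), part 1 of the theorem holds for $\max G$ in place of $M_n/\mu-1$. In both cases the scale, $\sigma_n$ or $\sqrt{w_0}$, is $\Omega(\sqrt{w/L})$. So Lemma~\ref{universality} transfers the limit to $M_n$.

Since $G$ is symmetric, we also see that $\max|G|$ equals $\sqrt{w_0}|N|+a_n$ up to a term of order $\sigma_n=o(a_n)$ in probability. In each case of Corollary~\ref{cor}, this quantity is a.a.s.\ on the claimed side of $\varepsilon$, at a distance of at least $\sqrt w/L$. So Lemma~\ref{universality} proves the corollary.

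\subsubsection{The Gumbel criterion}

Replace $\mathcal{R}$ by $Y_{\rm w}$ in the above argument, and take $K=-t<0$. Let $I_U=1$ if some tame labeling with the label set $U$ violates an inequality from the definition of $\mathcal{K}(-t)$. Lemma~\ref{Janson} gives $\PP(\mathcal{K}(-t))\geq\exp(-C_\eta e^t)-o(1)$. On this event, the right-hand side of~(\ref{layers}) is at most $-t(\ell-\eta)$. By Lemma~\ref{truncated}, $\Xi$ is unbounded from below, and hence non-degenerate.

Suppose that there are at least two sources. A block $B_1$ of the largest load is a source; let $B_2$ be another one. If $\sqrt{\lambda_{B_2}}-d+\eta<r<\sqrt{\lambda_{B_2}}-\eta$, then $\I_r$ consists of the blocks with load at least $\lambda_{B_2}$. It splits into the non-empty closed families $\{B_2\}$ and $\I_r\setminus\{B_2\}$. So $\ln\Pi_{\I_r}\leq-2t$ on $\mathcal{K}(-t)$ for these $r$, and we get
\begin{equation}
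\PP(\Xi\leq-t(\ell+d-3\eta))\geq\exp(-C_\eta e^t).
\label{lower}
\end{equation}
If $\Xi$ had the distribution function $\exp(-ce^{-y/\sigma})$, then~(\ref{upper}) would give $\sigma\leq\ell+\eta$ and~(\ref{lower}) would give $\sigma\geq\ell+d-3\eta$. This contradicts $\eta<d/4$. If $\gamma_0>0$, then the lower tail of the limit is at least $e^{-O(y^2)}$, so the limit is not Gumbel either.

Suppose that there is one source, and let $\zeta_j$ be the values of the sites of its type. All other blocks descend from the source. So an admissible labeling that uses the $j$-th site for the source lies in the part of the cascade grown from the labels of this site alone. These parts, with their variables $g_\Gamma$, are independent and identically distributed, and independent of $(\zeta_j)$. Thus $\Xi=\sup_j(\ell\zeta_j+D_j)$ with independent identically distributed marks $D_j$, and
$$
\PP(\Xi\leq y)=\exp\left(-e^{-y/\ell}\,\EE e^{D_1/\ell}\right).
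$$
The expectation is finite since $\Xi$ is finite. This proves part 2.

\subsubsection{The centering sequence}

We first show that $\rho_B>0$. Otherwise, the open cone defined by the inequalities $N_S<0$ misses the hyperplane $N_B=0$. By linear programming duality, there are then numbers $y_S\geq0$, indexed by the tight sets $S\subsetneq B$, such that for every $F\in\F_B$ the sum of $y_S$ over the sets containing the tip of $F$ equals $1$. Multiplying by $\alpha(F)$ and summing, we get $\sum y_S|S|=|B|$. Every root $i\in B$ lies in a tip, so $\sum_{S\ni i}y_S\geq1$. Take a set $S$ with $y_S>0$. By connectivity, some tip meets $S$ and is not contained in it. For a root in their intersection, the last inequality is strict. Hence $\sum y_S|S|>|B|$, a contradiction.

Let $p=cn^{-\kappa}$. Then $\nu_F=2\alpha(F)L+O(n^{-\delta})$ for some $\delta>0$. So $m(Y_0)\to0$, and all strong pieces have $\alpha(F)>0$. Fix a block, and write $Y=Y_B$, $s=|B|$, $\lambda=\lambda_B$. By Lemma~\ref{fields}(b),
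$$
a(Y)=2\sqrt\lambda sL+O(\ln L),\qquad b_S=2\sqrt\lambda|S|L+O(\ln L)\ \text{ for tight }S.
$$
For the other sets $S$, we change the barriers to $b_S=\sqrt{2|S|\nu(Y_S)L}+L^{2/3}$. They satisfy~(\ref{barrier}) by~(\ref{slack}). Lemma~\ref{Poisson}(iii) gives
\begin{equation}
\frac{n^s}{s_B}\,\PP(\zeta(\y)>0)\,\PP(\beta\leq0\mid\zeta(\y)>0)\to1.
\label{quantile}
\end{equation}

Given $\zeta(\y)>0$, the difference $Y(\y)-a(Y)$ is bounded in probability. Let $\y'$ label $S$ by labels of $\y$, and let $S'$ be the set of roots carrying these labels in $\y$. By regression on $Y(\y)$, the variable $Y_S(\y')$ equals $\varkappa/\sqrt\lambda+O(\ln L)$ plus a centered normal residual of variance $O(L)$, independent of $Y(\y)$. Here
$$
\varkappa={\rm Cov}(Y_S(\y'),Y_{S'}(\y))\leq\sqrt{2\lambda|S|\nu(Y_S)L}+o(1).
$$
If $S$ is not tight, then the constraint $Y_S(\y')\leq b_S$ holds with conditional probability $1-o(1)$. The same is true if $S$ is tight and the linear forms $Y_S(\y')$ and $Y_{S'}(\y)$ differ. Indeed, their difference then has variance $\Omega(L)$, so $\varkappa\leq2\lambda|S|L-\Omega(L)$.

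The remaining constraints say that the residuals of $Y_{S'}(\y)$, for the tight sets $S'\subsetneq B$, do not exceed thresholds of size $O(\ln L)$. Divided by $\sqrt{2L}$, these residuals converge to the vector $(N_{S'})$ conditioned on $N_B=0$, whose coordinates are non-degenerate. So the last factor in~(\ref{quantile}) tends to $\rho_B$, and $\PP(Y(\y)>a(Y))\sim s_B/(\rho_Bn^s)$. The asymptotics of the normal tail give
$$
a(Y)=\sqrt{2s\nu(Y)L}\left(1-\frac{\ln[s_B/\rho_B]}{2sL}-\frac{\ln[4\pi sL]}{4sL}\right)+o(1).
$$
Since $\sigma_n^2\nu(Y)=w_B$, part 3 follows from~(\ref{a_n}). $\Box$

\section{Discussions and further questions}
\label{Further}

The weak pieces in~(\ref{Xi}) contribute nothing when $p=cn^{-\kappa}$. They describe the transitions between such regimes. For example, let $H$ be the path with three edges rooted at both ends, and let $np^2=c\ln n$. Then, in the notation of Section~\ref{Intro} and with independent standard normal $g_{ij}$,
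$$
\Xi=\sup_{i<j}\left(\frac{\zeta_i+\zeta_j}{\sqrt2}+\frac{g_{ij}}{\sqrt c}\right).
$$
In this example, $G$ is a field of the kind studied in~\cite{HJPQ}.

We did not optimize the exponent in~(\ref{cond}). For common neighbors and for trees with one root, the results of~\cite{RZ,AGSW} reach smaller powers of $\ln n$. In general,~(\ref{cond}) cannot be replaced by $(1-p)\Phi\gg\ln n$: an example in~\cite[Section 1.3]{SW} shows that~(\ref{conc}) may fail although $\varepsilon^2\Phi\gg\ln n$. What is the smallest power of $\ln n$ that suffices for a given $H$, and how does $M_n$ behave below it? In this polylogarithmic window, the problems of \v{S}ileikis and Warnke remain open for general rooted graphs.

Finally, the random graph enters the proof only through Lemma~\ref{universality}. It would be interesting to have an analogue of this lemma for random regular graphs. For dense ones, the maximum number of common neighbors of two vertices is known to have a Gumbel limit~\cite{IZ}.

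\end{document}
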